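\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Wl}{W_{\rm loc}}
\newcommand{\Eth}{E_{\rm th}}

\begin{document}

\title{Localization transition in the Discrete Non-Linear Schr\"odinger Equation with hopping:\\ sharp entropy, phase coexistence and negative temperatures in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the microcanonical entropy of the Discrete Non-Linear Schr\"odinger Equation on and above the infinite-temperature line, without neglecting the hopping term. The result is rigorous and holds in any dimension. Its error vanishes as the number of sites $N$ grows, uniformly up to any fixed energy density. Hopping turns out to move the localization transition at leading order. For the chain at unit density and unit hopping the critical excess energy is asymptotic to $4.95\,N^{2/3}$, instead of the value $11.05\,N^{2/3}$ reported earlier. We also obtain the corrections of order $N^{1/3}\log N$ and $N^{1/3}$, and the probabilities of the two phases in the window where they coexist. We compute the microcanonical temperature and prove that it is negative throughout the region. Finally, we show that under the Hamiltonian dynamics the breather, and each of the two coexisting phases, persist for at least stretched-exponential times.
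\end{abstract}

\maketitle

\section{Introduction}

The Discrete Non-Linear Schr\"odinger Equation (DNLSE) conserves an energy $E$ and a mass $A=aN$, where $N$ is the number of sites. Rasmussen et al.~\cite{RCKG} found that Gibbs states only reach the infinite-temperature line $\Eth=2a^2N$. Above this line the excess energy is expected to gather in one breather~\cite{Rumpf}, and equilibrium has to be studied in the microcanonical ensemble. Gradenigo, Iubini, Livi and Majumdar~\cite{GILM,GILM2} carried out this study by saddle-point methods, after dropping the hopping term from the Hamiltonian. They obtained the entropy to order $N^{1/3}$ near the line. From it they predicted a first-order transition at $E-\Eth\sim N^{2/3}$, preceded by delocalized states of negative temperature.

Much is known about the model without hopping. Its condensation at fixed $E/N>2a^2$ was proved by Chatterjee~\cite{Chatterjee}, and related models were treated in Refs.~\cite{SEM,Nam,HT}. Its finite-size behaviour was examined numerically in Ref.~\cite{GIP}. Recently Arezzo and Scardicchio~\cite{AS} proved that at fixed $E/N>2a^2$ its entropy equals the background value minus $\sqrt{E-\Eth}/a$, up to $O(\log N)$. They also showed that Brownian motion on its energy surface relaxes on a stretched-exponential time scale, and they left open the transfer to the Hamiltonian dynamics. For the simpler problem of independent variables with one constraint, the passage from Gaussian deviations to a single large summand goes back to Nagaev~\cite{Nagaev}. The rate function, the prefactors and the coexistence window of that problem are treated in Refs.~\cite{AGL,BKLP,Smith}. For the DNLSE with hopping, the negative-temperature region has been studied by simulations~\cite{GILG} and by a mean-field theory with a cutoff on the local mass~\cite{GIPP}, which builds on Ref.~\cite{IP}. We know of no controlled calculation of the transition for this model.

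In this paper we compute the microcanonical partition function of the complete Hamiltonian up to a factor $1+o(1)$. One formula, Eq.~(\ref{main}), covers the Gaussian regime, the transition and the localized phase. It confirms the first-order mechanism and the exponent $2/3$ of Ref.~\cite{GILM}, but it corrects the rate function and the critical energy given there. It also resolves the transition, which is rounded on the scale $N^{1/3}$. The proof follows the classical plan of separating the large variables and tilting the others~\cite{Nagaev}. What has to be added is a local estimate, with one derivative, for an interacting background under two constraints, and a uniform control of the coupling between that background and the breathers.

Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:pf} we state and derive the formula for the partition function. In Sec.~\ref{sec:tr} we deduce the critical energy, the order parameter, the temperature and the bounds on the dynamics. Section~\ref{sec:meaning} explains the differences from earlier predictions, and Sec.~\ref{sec:concl} concludes. The estimates on the background and on the rate function are proved in the appendices.

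\section{The model: generalities}
\label{sec:model}

The lattice is any simple graph with $N$ sites and no triangles, in which every site has $D$ neighbours. This includes the periodic chain ($D=2$) and the periodic cubic lattice of side at least $4$ in dimension $d$ ($D=2d$). The energy and the mass are
\begin{equation}
\mH=J\sum_{\langle jl\rangle}h_{jl}+\sum_j|z_j|^4,\qquad
\mA=\sum_j|z_j|^2,\qquad h_{jl}=z_j^*z_l+z_jz_l^*,
\end{equation}
where each bond is counted once. The equations of motion are $i\dot z_j=-\partial\mH/\partial z_j^*$. The Hamiltonian of Ref.~\cite{GILM} has $D=2$ and $J=1$, while the calculation there is done at $J=0$. We study
\begin{equation}
\Omega_N(A,E)=\int\prod_j d^2z_j\;\delta(A-\mA)\,\delta(E-\mH),\qquad
S_N=\log\Omega_N,\qquad \frac1T=\frac{\partial S_N}{\partial E}.
\end{equation}
We shall see that, for large $N$ and in the region of interest, this density has a continuously differentiable version, which is the one we use. Microcanonical probabilities are limits of uniform probabilities on the shells $|\mA-A|,|\mH-E|<\epsilon$ as $\epsilon\to0$ at fixed $N$. For exceptional events that involve a whole trajectory we bound the upper limit.

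The rescaling $z_j\to\sqrt a\,z_j$ reduces the problem to unit density, with time measured in units of $1/a$. The remaining parameters are
\begin{equation}
g=\frac Ja,\qquad \Delta=\frac{E-\Eth}{a^2}.
\end{equation}
From now on $z_j=\sqrt{x_j}\,e^{i\phi_j}$ denotes the rescaled field.

We fix $D$, $g$ and an arbitrary $K>0$, and we let $N\to\infty$ with
\begin{equation}
0\le\Delta\le KN .
\label{range}
\end{equation}
All error terms are uniform in this range and in the lattice. The letters $c$ and $C$ denote positive constants that depend only on the fixed parameters and may change from line to line.

\section{The microcanonical partition function}
\label{sec:pf}

\subsection{Reduction to a large-deviation problem}

Let the $z_j$ be independent with density $\pi^{-1}e^{-|z|^2}$. The masses $x_j$ are then exponential with mean one, and the phases are uniform. Define
\begin{equation}
U=\sum_j(x_j-1),\qquad V=\sum_jq(x_j)+g\sum_{\langle jl\rangle}h_{jl},\qquad q(x)=x^2-4x+2 .
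\label{UV}
\end{equation}
In rescaled units $U=\mA-N$ and $V=\mH-4\mA+2N$. Therefore
\begin{equation}
\Omega_N(A,E)=a^{-3}\,e^{N[1+\log(\pi a)]}\;p_N(\Delta),
\label{Omp}
\end{equation}
where $p_N(\Delta)$ is the joint density of $(U,V)$ at the point $(0,\Delta)$.

From $\langle x^n\rangle=n!$ one finds
\begin{equation}
\langle q\rangle=\langle xq\rangle=0,\qquad \langle q^2\rangle=\langle x^2q\rangle=4,\qquad
\langle xq^2\rangle=20,\qquad\langle q^3\rangle=80 .
\end{equation}
Since there are no triangles, the only product of one, two or three bond terms that survives the phase average is $h_{jl}^2$, which gives $2x_jx_l$. There are $ND/2$ bonds. The cumulant series of $\theta_1U+\theta_2V$, up to third order, is thus $N\Pi(\theta)$ with
\begin{equation}
\Pi(\theta)=\frac{\theta_1^2+\sigma^2\theta_2^2}{2}
+\frac{2\theta_1^3+12\,\theta_1^2\theta_2+3(16+2Dg^2)\,\theta_1\theta_2^2+80\,\theta_2^3}{6},
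\qquad \sigma^2=4+Dg^2 .
\label{Pi}
\end{equation}

A site of large mass $w$ has weight $e^{-w}$ and leaves an excess energy of about $\Delta-w^2$ to the other sites. This suggests introducing
\begin{equation}
\Phi(w)=w+\frac{(\Delta-w^2)^2}{2\sigma^2N},\qquad \Phi_*=\min_{w\ge0}\Phi(w),\qquad
M_c=(\sigma^2N)^{1/3},\qquad \xi=\frac{\Delta}{M_c^2}.
\end{equation}
For $\xi>3/2^{4/3}\simeq1.19$ the function $\Phi$ has a local minimum at the largest root $M$ of
\begin{equation}
2M(\Delta-M^2)=\sigma^2N .
\end{equation}
At this point we have
\begin{equation}
y:=\Delta-M^2=\frac{\sigma^2N}{2M},\qquad
\Phi(M)=M+\frac{\sigma^2N}{8M^2},\qquad
\Phi''(M)=\frac{4M^2}{\sigma^2N}-\frac1M .
\label{atM}
\end{equation}
The global minimum is at $w=0$ for $\xi\le3/2$ and at $w=M$ for $\xi\ge3/2$, and $M=M_c$ at $\xi=3/2$ (Appendix~\ref{app:Phi}). We assign to the two minima the weights
\begin{align}
\Wh&=\exp\left[-\frac{\Delta^2}{2\sigma^2N}+\frac{40\,\Delta^3}{3\sigma^6N^2}\right] &&(\xi\le2),
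\label{Wh}\\
\Wl&=N\sqrt{\frac{2\pi}{\Phi''(M)}}\;\exp\left[-\Phi(M)-2+\frac{5N}{3M^3}-\frac{M^2}{2N}\right] &&(\xi\ge4/3),
\label{Wl}
\end{align}
and we set each weight to zero outside the indicated range. The cutoffs lie where the corresponding weight is exponentially smaller than the other one.

The rest of this section proves our main result: \emph{uniformly for $0\le\Delta\le KN$,}
\begin{equation}
\boxed{\;\Omega_N(A,E)=\frac{e^{N[1+\log(\pi a)]}}{2\pi\sigma a^3N}\,\big(\Wh+\Wl\big)\,\big(1+o(1)\big).\;}
\label{main}
\end{equation}

\subsection{Analytic properties of the background}

Let $L=(\log N)^2$, and call a site \emph{tall} if $x_j>L$. Let $\mT$ be the set of tall sites and let $F$ be the union of $\mT$ with its neighbours. The remaining sites form the background $B$. We write $U=U_F+U_B$ and $V=V_F+V_B$, where $U_F$ and $V_F$ collect the sites of $F$ and the bonds with both ends in $F$. Because the neighbours of the tall sites belong to $F$, every field that enters $(U_B,V_B)$ has modulus at most $\sqrt L$, however large the breathers are.

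Fix the fields in $F$, and let the Gaussian fields in $B$ be conditioned on $x_j\le L$. Let $f(u,v)$ be the resulting density of $(U_B,V_B)$. Then, exactly,
\begin{equation}
p_N(\Delta)=\sum_{\mT}(1-e^{-L})^{|B|}\int\prod_{j\in F}\frac{d\phi_j}{2\pi}\,dx_j\,e^{-x_j}\;f(-U_F,\Delta-V_F),
\label{decomp}
\end{equation}
with $x_j>L$ on $\mT$ and $x_j\le L$ on $F\setminus\mT$. The prefactor is $1+o(1)$. Near the constraint surface the mass is below $2N$, so only terms with $|F|\le2(D+1)N/L\le N/2$ occur. Since $\sum|h_{jl}|\le D\mA$, the energy constraint also forces $x_j\le C\sqrt N$.

To describe $f$, let $\hat v$ be the point of $[-N^{7/10},N^{7/10}]$ closest to $v$, and put
\begin{equation}
G(v)=\frac{2v\hat v-\hat v^2}{2\sigma^2N}-\frac{40\,\hat v^3}{3\sigma^6N^2}.
\end{equation}
For large $N$ this function is continuous, increases for $v\ge0$, and obeys
\begin{equation}
|G'(v)|\le N^{-3/10},\qquad G(v)\ge c\min\{v^2/N,\;N^{-3/10}|v|\}.
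\label{Gprop}
\end{equation}
In particular $G(v)/\sqrt{|v|}$ is as large as we wish once $N$ and $|v|/N^{2/3}$ are large enough.

In Appendices~\ref{app:an}--\ref{app:loc} we prove that $f$ is continuously differentiable and satisfies the following estimates, uniformly in the fields on $F$. First, \emph{for $|F|\le N/2$ and all $u,v$,}
\begin{equation}
f+|\partial_vf|\le C\,e^{|F|-G(v)} .
\label{fup}
\end{equation}
Second, \emph{for $|F|\le D+1$, $|u|\le K'N^{1/2}$ and $|v|\le K'N^{2/3}$, with $K'$ any constant,}
\begin{align}
f&=\frac{1+o(1)}{2\pi\sigma N}\,\exp\left[-\frac{u^2}{2N}-G(v)\right],
\label{fsharp}\\
-\frac{\partial_vf}{f}&=\frac{v+2+40/\sigma^2+o(1)}{\sigma^2N}
+O\!\left(\frac{u^2+v^2}{N^2}+\frac{|F|L^6}{N}\right).
\label{fder}
\end{align}
In particular Eq.~(\ref{decomp}) may be differentiated in $\Delta$ under the integral.

We need two comparisons between $G$ and $\Phi$. For every $w\ge0$,
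\begin{align}
w+G(\Delta-w^2)&\ge\min\{\Phi(w)-C,\;\Phi_*+N^{1/3}\},
\label{cmp1}\\
w+G(v)&\ge\Phi_*-C\qquad\text{whenever } v\ge\Delta-w^2 .
\label{cmp2}
\end{align}
To prove the first, choose $K_1\ge1$ such that $G(v)\ge2\sqrt{|v|}$ for $|v|\ge K_1N^{2/3}$, and put $v=\Delta-w^2$. If $|v|\le K_1N^{2/3}$, the cubic term of $G$ is bounded and $w+G(v)\ge\Phi(w)-C$. Otherwise $w+G(v)\ge\sqrt\Delta+\sqrt{|v|}$, and we use
\begin{equation}
\Phi_*\le\Phi(\sqrt\Delta)=\sqrt\Delta .
\label{Phistar}
\end{equation}
For $w\le\sqrt\Delta$, Eq.~(\ref{cmp2}) follows from Eq.~(\ref{cmp1}) and the monotonicity of $G$. For $w>\sqrt\Delta$ it follows from Eq.~(\ref{Phistar}) and $G\ge0$.

\subsection{The homogeneous and the localized contributions}
\label{sec:contr}

Since $M^2\le KN$, Eqs.~(\ref{Wh}) and (\ref{Wl}) give $\Wh+\Wl\ge c\,e^{-\Phi_*}$. We call a contribution to Eq.~(\ref{decomp}) \emph{negligible} if it is at most $e^{-\Phi_*-cL}$. Relative to $\Wh+\Wl$ it is then smaller than any power of $N$. All contributions discarded below are bounded through Eq.~(\ref{fup}), so the corresponding contributions to $\partial_\Delta p_N$ are negligible too.

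\emph{No tall site.} Here $F$ is empty and $(u,v)=(0,\Delta)$. For $\xi\le2$, Eq.~(\ref{fsharp}) gives $(1+o(1))\Wh/(2\pi\sigma N)$. For $\xi>2$ we have $\Phi(0)-\Phi(M_c)=(\xi-3/2)M_c\ge M_c/2$. The term is then negligible by Eqs.~(\ref{fup}) and (\ref{cmp1}).

\emph{One tall site.} There are $N$ choices for the site. Write its mass as $x=w+2$, so that $q(x)=w^2-2$. Its bonds carry an energy $O(\sqrt{xL})$, and $x\le C\sqrt N$. The arguments of $f$ are therefore
\begin{equation}
u=-w+O(L),\qquad v=\Delta-w^2+O(N^{1/4}L).
\label{uv1}
\end{equation}
By Eq.~(\ref{Gprop}), $G(v)=G(\Delta-w^2)+o(1)$. The integrand is thus at most $Ce^{-w-G(\Delta-w^2)}$. By Eq.~(\ref{cmp1}), the values of $w$ with $\Phi(w)\ge\Phi_*+cL$ give a negligible contribution. Appendix~\ref{app:Phi} shows that these are all $w\ge L-2$ when $\xi<4/3$. When $\xi\ge4/3$ they include all $w\ge L-2$ outside the interval
\begin{equation}
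|w-M|\le\sqrt{NL}/M .
\label{window}
\end{equation}

For $\xi\ge4/3$ we have $cN^{1/3}\le M\le C\sqrt N$ and $c\sqrt N\le y\le CN^{2/3}$. In the interval (\ref{window}), $v=y+O(\sqrt{NL})$, so Eq.~(\ref{fsharp}) applies. There we also have
\begin{equation}
\frac{u^2}{2N}=\frac{M^2}{2N}+o(1),\qquad
\frac{40\,v^3}{3\sigma^6N^2}=\frac{5N}{3M^3}+o(1),\qquad
\Phi(w)=\Phi(M)+\tfrac12\Phi''(M)(w-M)^2+o(1).
\label{laplace}
\end{equation}
All three errors are $O(L^{3/2}N^{-1/6})$. As $\Phi''(M)\ge2M^2/(\sigma^2N)$, the interval contains at least $c\sqrt L$ standard deviations of the Gaussian. The integration over the neighbours gives $1+o(1)$, and $e^{-x}=e^{-2}e^{-w}$. Altogether we obtain $(1+o(1))\Wl/(2\pi\sigma N)$.

\emph{Several tall sites.} Suppose that $k=|\mT|\ge2$. Let $x_1$ be the largest mass, and let $s$ be the total mass of the other sites of $F$. Then $x_1>L$ and $s>(k-1)L$. We have $q(x)\le x^2+2$ and $\sum_Fx_j^2\le x_1^2+x_1s$. The bonds at the heaviest site contribute at most $2D|g|\sqrt{x_1s}$ to $V_F$, and the other bonds at most $D|g|s$. These two quantities and $2|F|$ are all bounded by $Cx_1s/L$. Hence
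\begin{equation}
V_F\le x_1^2+(1+C/L)\,x_1s\le\left(x_1+\tfrac23s\right)^2 .
\label{VF}
\end{equation}
Equation~(\ref{cmp2}) with $w=x_1+2s/3$ now gives
\begin{equation}
x_1+s+G(\Delta-V_F)\ge\Phi_*+s/3-C .
\label{merge}
\end{equation}
For any fixed $\epsilon>0$ and large $N$, using $|F|\le(D+1)k$ and $x_1\le C\sqrt N$,
\begin{equation}
\sum_{|\mT|\ge2}e^{|F|}\int\prod_{j\in F}dx_j\;e^{-\epsilon s}
\le\sum_{k\ge2}N^{k+1}C_\epsilon^k\,e^{-\epsilon(k-1)L}\le e^{-\epsilon L/2}.
\label{sum}
\end{equation}
Taking $\epsilon=1/3$, we see that all terms with $k\ge2$ are together negligible. With Eq.~(\ref{Omp}), this proves Eq.~(\ref{main}).

\section{The first-order transition}
\label{sec:tr}

\subsection{The entropy and the critical energy}

The logarithm of Eq.~(\ref{main}) gives $S_N$ with an error $o(1)$. For bounded $\xi$ its leading terms are $S_N=N[1+\log(\pi a)]-\Phi_*+O(\log N)$. The function $\Phi_*/M_c$ depends only on $\xi$ and has a kink at $\xi=3/2$.

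For $\Delta=\delta N$ with fixed $\delta>0$, Eq.~(\ref{atM}) gives $M=\sqrt{\delta N}-\sigma^2/(4\delta)+o(1)$ and $\Phi''(M)\to4\delta/\sigma^2$. Hence
\begin{equation}
S_N=N[1+\log(\pi a)]-\sqrt{\delta N}-2-\frac\delta2+\frac{4+Dg^2}{8\delta}-\frac12\log(8\pi\delta a^6)+o(1).
\label{deep}
\end{equation}
At $g=0$ the combination $2+\delta/2-1/(2\delta)$ agrees with a constant derived heuristically, and checked numerically, in Ref.~\cite{AS}.

Section~\ref{sec:contr} also identifies the typical configurations. Put
\begin{equation}
P=\frac{\Wl}{\Wh+\Wl}.
\end{equation}
With probability $1-P+o(1)$ no mass exceeds $(\log N)^2$. With probability $P+o(1)$ exactly one mass does. Two or more do so with probability at most $e^{-cL}$. We now show that, \emph{uniformly in the range (\ref{range}),}
\begin{equation}
P=\frac{1}{1+e^{-(\Delta-\Delta_c)/M_c}}+o(1),\qquad
\Delta_c=\frac32M_c^2-M_c\left[\log\left(N\sqrt{\frac{2\pi M_c}{3}}\right)-2-\frac{130}{3\sigma^2}\right].
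\label{crit}
\end{equation}

For $\xi<4/3$ and $\xi>2$ this is immediate. In between, $\Phi(0)-\Phi(M)$ vanishes at $\xi=3/2$, and its derivative in $\Delta$ is $M^2/M_c^3\ge1/(2M_c)$. If $|\Delta-\frac32M_c^2|\le LM_c$, then $M=M_c+O(L)$, so that
\begin{equation}
\Phi(0)-\Phi(M)=\frac{\Delta-\frac32M_c^2}{M_c}+o(1),\qquad \Phi''(M)=\frac{3+o(1)}{M_c}.
\end{equation}
The cubic terms in $\Wh$ and $\Wl$ tend to $45/\sigma^2$ and $5/(3\sigma^2)$, and $M^2/N\to0$. Thus $\log(\Wl/\Wh)=(\Delta-\Delta_c)/M_c+o(1)$. For the remaining values of $\Delta$ we have $|\Phi(0)-\Phi(M)|\ge L/2$, while the other terms of $\log(\Wl/\Wh)$ are $O(\log N)$. Both sides of Eq.~(\ref{crit}) are then within $o(1)$ of the same value, $0$ or $1$.

The two phases therefore coexist in an energy window of width $a^2M_c$ around $E_c=\Eth+a^2\Delta_c$. To leading order,
\begin{equation}
E_c-\Eth\simeq\tfrac32\,(4a^3+DJ^2a)^{2/3}\,N^{2/3}.
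\label{Ec}
\end{equation}
The first correction is $-\frac76a^2M_c\log N$. A logarithmic shift and a mixture of two phases are known to occur for independent variables with one constraint~\cite{AGL}.

\subsection{The order parameter}

Suppose that $P$ stays away from zero. By Eq.~(\ref{laplace}), the mass of the tall site, when there is one, is asymptotically Gaussian with mean $M+2$ and variance $1/\Phi''(M)$. The breather holds a fraction $M^2/\Delta$ of the excess energy. This fraction equals $2/3$ at the transition and tends to one as $\xi\to\infty$.

We define the participation ratio as $Y_2=a^4\langle\sum_jx_j^4\rangle/E^2$, which for $J=0$ is the definition of Ref.~\cite{GILM}. Sites that are not tall contribute at most $L^3N$ to the sum, and negligible configurations at most $CN^2e^{-cL}$. Both amounts are $o(M^4)$. Hence, for $\xi\ge4/3$,
\begin{equation}
Y_2=\frac{a^4M^4}{E^2}\,\big(P+o(1)\big).
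\end{equation}
Across the coexistence window, $Y_2E^2/(E-\Eth)^2$ rises from $0$ to $4/9$. The value $1$, given in Ref.~\cite{GILM} for $E>E_c$, is reached only when $\Delta\gg N^{2/3}$.

\subsection{Negative temperatures}

An asymptotic formula for the entropy cannot simply be differentiated, so we use Eq.~(\ref{fder}). The result is that, \emph{uniformly in the range (\ref{range}),}
\begin{equation}
-\frac{a^2}{T}=\left[(1-P)\,\frac{\Delta+2+40/\sigma^2}{\sigma^2N}+\frac{P}{2M}\right]\big(1+o(1)\big),
\label{temp}
\end{equation}
where the second term is absent for $\xi<4/3$.

To see this, differentiate Eq.~(\ref{decomp}) and recall that $a^2/T=\partial_\Delta\log p_N$. The term without tall sites has $|F|=u=0$ and $v=\Delta$, and Eq.~(\ref{fder}) gives the first term of Eq.~(\ref{temp}). With one tall site in the interval (\ref{window}), Eqs.~(\ref{fder}) and (\ref{uv1}) give
\begin{equation}
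-\frac{\partial_vf}{f}=\frac{y-2M(w-M)+o(y)}{\sigma^2N}.
\end{equation}
The weight of $w-M$ is a centred Gaussian multiplied by $1+o(1)$. The average of $M(w-M)$ is therefore $o(\sqrt N)$, which is $o(y)$. Since $y/(\sigma^2N)=1/(2M)$, we obtain the second term. The bracket in Eq.~(\ref{temp}) is at least $c/N$, so the negligible contributions do not affect it.

For all large $N$ the temperature is thus strictly negative at every energy in the range (\ref{range}), including $E=\Eth$. Across the coexistence window it changes by a factor three, from $-\frac23a^2M_c$ to $-2a^2M_c$. For $\Delta\gg N^{2/3}$ one has $T\simeq-2a\sqrt{E-\Eth}$.

\subsection{Persistence under the Hamiltonian dynamics}

Since hopping has been kept, our ensemble is invariant under the DNLSE flow. Draw the initial condition from it. The following statements then hold with probability tending to one.
\begin{itemize}
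\item[(A)] \emph{If $\Delta/N^{2/3}\to\infty$ and $\gamma<\sqrt2-1$, the heaviest site is the same at all times $|t|\le e^{\gamma\sqrt\Delta}$.}
\item[(B)] \emph{If $\xi\to3/2$ and $\gamma<(6\sqrt3-9)/8$, the largest mass does not cross the level $x^\dagger=\frac12(\sqrt3-1)M_c$ at any time $|t|\le e^{\gamma M_c}$.}
\end{itemize}
The constant in (A) is the one found in Ref.~\cite{AS} for Brownian motion at $J=0$. The level in (B) separates the two phases. At $E=E_c$ each phase has probability close to $1/2$, but a typical trajectory visits only one of them during this time.

We combine invariance with a union bound over times, an idea used for Gibbs measures in Ref.~\cite{CK}. In case (A), let $\mB$ be the set where the two largest masses differ by less than $1$. In case (B), let $\mB$ be the set where the largest mass is within $1$ of $x^\dagger$. The equations of motion give $|\dot x_j|\le CN$. A trajectory that violates the statement at some $|t|\le\tau$ must therefore lie in $\mB$ at a point of a time grid of spacing $c/N$. By invariance, this has probability at most $CN(1+\tau)\,{\rm Prob}(\mB)$. We bound ${\rm Prob}(\mB)$ by restricting Eq.~(\ref{decomp}) and dividing by $p_N\ge cN^{-1}e^{-\Phi_*}$.

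Consider (A), and fix a small $\epsilon>0$. For large $N$, Eq.~(\ref{Gprop}) gives $G(v)\ge2\sqrt\Delta$ whenever $v\ge\epsilon\Delta$. This covers the configurations of $\mB$ with at most one tall site, for which $V_F=O(L^2)$. With several tall sites we have $s\ge x_1-1$, and Eq.~(\ref{VF}) gives $V_F\le(1+C/L)(x_1+s)^2/2$. So either $\Delta-V_F\ge\epsilon\Delta$, or $x_1+s\ge(1-\epsilon)\sqrt{2\Delta}$. In both cases
\begin{equation}
x_1+s+G(\Delta-V_F)\ge(1-\epsilon)^2\sqrt{2\Delta}+\epsilon s .
\end{equation}
Equations~(\ref{sum}) and (\ref{Phistar}) yield ${\rm Prob}(\mB)\le N^C\exp\{-[(1-\epsilon)^2\sqrt2-1]\sqrt\Delta\}$, which proves (A).

In case (B), one tall site contributes at most $CNe^{-\Phi(x^\dagger)}$. For several tall sites, put $w=x_1+2s/3$. Since $\Delta=O(N^{2/3})$, Eq.~(\ref{VF}) and the monotonicity of $G$ give
\begin{equation}
w+G(\Delta-V_F)\ge\Phi(\min\{w,\sqrt\Delta\})-C .
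\end{equation}
The minimum of $\Phi'$ on $[0,\infty)$ tends to $1-\sqrt2>-9/20$, and $x_1<\sqrt\Delta$. The right side is therefore at least $\Phi(x^\dagger)-3s/10-C$. It follows that $x_1+s+G(\Delta-V_F)\ge\Phi(x^\dagger)+s/30-C$, and Eq.~(\ref{sum}) gives ${\rm Prob}(\mB)\le N^Ce^{\Phi_*-\Phi(x^\dagger)}$. By Eq.~(\ref{shape}) below, $[\Phi(x^\dagger)-\Phi_*]/M_c\to(6\sqrt3-9)/8$. This proves (B).

\section{The background variance: physical meaning}
\label{sec:meaning}

The rate function of Ref.~\cite{GILM} is our $\Phi_*$ with $\sigma^2=20$ in place of $4+Dg^2$. The difference has two origins.

The first is the mass constraint. The number $20$ is the variance of $x^2$ when the total mass is free to fluctuate. In Ref.~\cite{GILM} the multiplier $\lambda$ conjugate to the mass is set to $1/a$ in the subleading factor. That factor, however, depends on $\lambda$ through the threshold $2N/\lambda^2$. For $a=1$ and $\lambda=1+\epsilon$, the Gaussian part of the exponent is $N\epsilon^2/2-(\Delta+4N\epsilon)^2/(40N)$. It is stationary at $\epsilon=\Delta/N$, where it equals $-\Delta^2/(8N)$. The variance at $J=0$ is therefore $4$, in agreement with the curvature of the entropy on the positive-temperature side used in Ref.~\cite{AS}.

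The second is the hopping. Its mean vanishes at infinite temperature, but its variance is of order $N$, like that of the quartic term. It therefore helps the background to store excess energy, and it delays localization. The mean-field theory of Ref.~\cite{GIPP} captures this extra variance approximately, with $\pi/2$ in place of the coefficient $D=2$.

For the chain at $a=J=1$, the coefficient of $N^{2/3}$ in Eq.~(\ref{Ec}) is $\frac32\,6^{2/3}\simeq4.95$. Without hopping it is $\frac32\,4^{2/3}\simeq3.78$, whereas Ref.~\cite{GILM} gives $\frac32\,20^{2/3}\simeq11.05$. At low density, $a\ll|J|$, hopping dominates the coefficient.

We can now say when hopping may be dropped. Deep in the localized phase, Eq.~(\ref{deep}) shows that it multiplies $\Omega_N$ only by the constant $e^{Dg^2/(8\delta)}$. Near the transition it multiplies $\Omega_N$ by a factor exponential in $N^{1/3}$.

\section{Conclusions}
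\label{sec:concl}

We have obtained the microcanonical entropy of the DNLSE, with hopping and in any dimension, up to a vanishing error. This proves the first-order localization transition for the full Hamiltonian. It also locates the transition more precisely than the width of its coexistence window, and it gives the temperature from the infinite-temperature line to the localized phase.

The results are asymptotic. The relative size of the first correction to $E_c-\Eth$ decays only as $N^{-1/3}\log N$, so we make no quantitative claim for lattices of about a hundred sites. The dynamical statements are lower bounds on lifetimes. The actual lifetimes may be much longer, and we do not address ergodicity.

\appendix

\section{The generating function of the background}
\label{app:an}

Fix $F$ with $|F|\le N/2$, and fix the fields on it. Averages in the appendices refer to the conditioned fields in $B$. We show that
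\begin{equation}
\Lambda(\theta)=\log\big\langle e^{\theta_1U_B+\theta_2V_B}\big\rangle
\end{equation}
is analytic, with $|\Lambda|\le CN$, for complex $|\theta|\le c/L^2$. The argument is the standard inductive form of the cluster expansion~\cite{Dobrushin}.

Write the exponential as $\prod_\alpha(1+\varphi_\alpha)$, where $\alpha$ runs over the sites of $B$ and the bonds that meet $B$. Each term of $U_B$ and $V_B$ is $O(L^2)$. By choosing $c$ we can thus ensure $|\varphi_\alpha|\le\epsilon$ for any given $\epsilon$. Call two terms adjacent if they share a site of $B$. Each term is adjacent to at most $2D$ others.

For a collection $\mC$ of terms put $Z(\mC)=\langle\prod_{\alpha\in\mC}(1+\varphi_\alpha)\rangle$. We prove by induction on $|\mC|$ that $Z(\mC)\ne0$ and
\begin{equation}
\left|\frac{Z(\mC\cup\{\alpha\})}{Z(\mC)}-1\right|\le\frac12\qquad(\alpha\notin\mC).
\label{ratio}
\end{equation}
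Expanding the product and isolating the connected component $\Gamma$ of $\alpha$, we get
\begin{equation}
Z(\mC\cup\{\alpha\})-Z(\mC)=\sum_{\Gamma\ni\alpha}\Big\langle\prod_{\beta\in\Gamma}\varphi_\beta\Big\rangle\,Z(\mC_\Gamma).
\end{equation}
Here $\mC_\Gamma$ is $\mC$ without the terms that lie in $\Gamma$ or are adjacent to it. The induction hypothesis gives $Z(\mC)\neq0$ and $|Z(\mC_\Gamma)|\le2^{(2D+1)|\Gamma|}|Z(\mC)|$. At most $(2D)^{2n}$ connected sets of size $n$ contain $\alpha$. The left side of Eq.~(\ref{ratio}) is therefore at most $\sum_{n\ge1}(4D^2\,2^{2D+1}\epsilon)^n$, which is below $1/2$ for small $\epsilon$. Adding the terms one at a time, we express $\Lambda$ as a sum of $O(N)$ bounded analytic functions.

After halving the radius, Cauchy's estimate bounds the fourth derivatives of $\Lambda$ by $CNL^8$. The derivatives of orders one to three at $\theta=0$ are sums of joint cumulants of connected tuples of terms. We compare them with those of the unconditioned lattice, which are given by $N\Pi$. Each of the $O(N)$ tuples that avoid $F$ changes by $O(L^6e^{-L})$. There are $O(|F|)$ other tuples in either system, and each contributes $O(L^6)$. Taylor's formula then gives $\Lambda=N\Pi+R$, with
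\begin{equation}
|R|\le C\big(NL^8|\theta|^4+\eta|\theta|\big),\qquad
|\partial^nR|\le C\big(NL^8|\theta|^{4-n}+\eta\big)\quad(n=1,2,3),
\label{R}
\end{equation}
where $\eta=|F|L^6+1/N$.

\section{Decay of the characteristic function}
\label{app:dec}

For real $|\theta|\le N^{-3/10}$, tilt the law of the background by $e^{\theta_1U_B+\theta_2V_B-\Lambda(\theta)}$. Let $\psi_\theta(t)$ be the characteristic function of $(U_B,V_B)$ under the tilted law. We show that
\begin{equation}
|\psi_\theta(t)|\le(1+|t|^2)^{-cN}\qquad\text{for all }t\in\mathbb R^2 .
\label{decay}
\end{equation}

Choose at least $|B|/(D+1)$ sites of $B$, no two of which are neighbours. Condition on their phases and on all the other fields. Their moduli $\rho=|z_j|$ are then independent. Each has a density $\nu(\rho)\propto\rho\,e^{-\rho^2+Q_\theta(\rho)}$ on $[0,\sqrt L]$, where
\begin{equation}
Q_\theta(\rho)=\theta_2\rho^4+(\theta_1-4\theta_2)\rho^2+\theta_2b\rho,\qquad|b|\le2D|g|\sqrt L .
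\end{equation}
For large $N$ we have $|Q_\theta|,|Q_\theta'|\le1$ on this interval. Hence $\nu\ge c\rho$ on $[0,1]$, and $\nu+|\nu'|\le C(1+\rho^2)e^{-\rho^2}$ on $[0,\sqrt L]$.

Up to a phase, each chosen site contributes the factor $\chi=\int\nu\,e^{iQ_t}d\rho$. Let $\omega\in\mathbb R^3$ be the vector of coefficients of $Q_t$. Then $|\omega|\ge c|t|$, whatever the value of $b$.

For large $|\omega|$ we use van der Corput's estimate in the following form~\cite{SW}. If $Q$ is a real polynomial of degree at most four whose non-constant coefficients have norm $\kappa$, then $|\int_Ie^{iQ}|\le C\kappa^{-1/4}$ for every interval $I\subset[0,1]$. For the shifted polynomial $Q_t(n+\cdot)$ one has $\kappa\ge c|\omega|/(1+n)^3$. We integrate by parts against $\nu$ on each $[n,n+1]\cap[0,\sqrt L]$ and sum over $n\ge0$. This gives $|\chi|\le C|\omega|^{-1/4}$. Thus $|\chi|\le(1+|\omega|^2)^{-1/16}$ when $|\omega|$ exceeds some constant $\omega_0$.

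For $|\omega|\le\omega_0$ we use
\begin{equation}
1-|\chi|^2\ge c\int_0^1\!\!\int_0^1\big[1-\cos\big(Q_t(\rho)-Q_t(\rho')\big)\big]\rho\rho'\,d\rho\,d\rho'\ge c|\omega|^2 .
\end{equation}
The last step holds because the double integral is a smooth function of $\omega$, is positive for $\omega\ne0$, and has a positive definite Hessian at $\omega=0$.

The two cases together give $|\chi|\le(1+|\omega|^2)^{-c}$, and hence $|\chi|\le(1+|t|^2)^{-c}$ with a smaller $c$. Taking the product over the chosen sites and averaging over the conditioning proves Eq.~(\ref{decay}).

\section{Derivation of the estimates on the density}
\label{app:loc}

By Eq.~(\ref{decay}) and Fourier inversion, $f$ is continuously differentiable for large $N$. For every real $|\theta|\le N^{-3/10}$,
\begin{equation}
f(u,v)=e^{\Lambda(\theta)-\theta_1u-\theta_2v}\int\frac{d^2t}{(2\pi)^2}\,\psi_\theta(t)\,e^{-it_1u-it_2v}.
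\label{inv}
\end{equation}
The derivative $\partial_v$ inserts a factor $-(\theta_2+it_2)$. Take $\theta=(0,\hat v/(\sigma^2N))$. By Eq.~(\ref{R}) the exponent in front is $-G(v)+(1+|F|)\,o(1)$, and by Eq.~(\ref{decay}) both integrals are bounded. This proves Eq.~(\ref{fup}).

Now assume the conditions of Eqs.~(\ref{fsharp}) and (\ref{fder}). Put $\theta^0=(u/N,v/(\sigma^2N))$, which is $O(N^{-1/3})$. On the ball $|\theta|\le N^{-3/10}$, Eq.~(\ref{R}) gives
\begin{equation}
\Lambda''=N[{\rm diag}(1,\sigma^2)+o(1)],\qquad\Lambda'''=N[\Pi'''+o(1)].
\label{hess}
\end{equation}
The function $\Lambda(\theta)-\theta_1u-\theta_2v$ is thus strongly convex, and its gradient at $\theta^0$ is $O(N|\theta^0|^2+\eta)$. It has a stationary point
\begin{equation}
\theta=\theta^0+O\big(|\theta^0|^2+\eta/N\big),
\label{saddle}
\end{equation}
at which its value differs from that at $\theta^0$ by $O(N^{-1/3})$. The cubic terms of $N\Pi(\theta^0)$ that contain $\theta_1^0$ are $O(N^{-1/6})$, and $R(\theta^0)=o(1)$. The stationary value is therefore $-u^2/(2N)-G(v)+o(1)$.

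We use this $\theta$ in Eq.~(\ref{inv}). By Eq.~(\ref{decay}), the region $|t|>L/\sqrt N$ contributes $O(e^{-cL^2})$ to the integral, with or without a factor $t_2$. In the remaining region $\psi_\theta(t)=e^{\Lambda(\theta+it)-\Lambda(\theta)}$, and Taylor's formula gives
\begin{equation}
\psi_\theta(t)\,e^{-it_1u-it_2v}=e^{-\Lambda''[t,t]/2}\left(1-\frac i6\Lambda'''[t,t,t]+O(L^{12}/N)\right).
\end{equation}
By Eq.~(\ref{hess}) the integral in Eq.~(\ref{inv}) equals $(1+o(1))/(2\pi\sigma N)$. This proves Eq.~(\ref{fsharp}).

For the derivative, denote by an overline the average over a centred Gaussian $t$ of covariance $(\Lambda'')^{-1}$. Odd terms drop out, and we are left with
\begin{equation}
-\frac{\partial_vf}{f}=\theta_2+\frac16\,\overline{t_2\Lambda'''[t,t,t]}+o(1/N)
=\theta_2+\frac1{6N}\left(\frac{12}{\sigma^2}+\frac{240}{\sigma^4}\right)+o(1/N).
\end{equation}
Together with Eq.~(\ref{saddle}), this is Eq.~(\ref{fder}).

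\section{Properties of $\Phi$}
\label{app:Phi}

In terms of $r=w/M_c$,
\begin{equation}
\Phi(w)-\Phi(0)=w\left(1-\xi r+\tfrac12r^3\right),\qquad\Phi'(w)=1-2r(\xi-r^2).
\label{shape}
\end{equation}
The minimum of the first bracket over $r\ge0$ is $1-(2\xi/3)^{3/2}$. So $w=0$ is a global minimum exactly when $\xi\le3/2$. The only other local minimum is at $M=mM_c$, where $\xi=m^2+1/(2m)$ and $m>4^{-1/3}$. On this branch $m$ increases with $\xi$. It equals $1$ at $\xi=3/2$, exceeds $4/5$ for $\xi\ge4/3$, and exceeds $5/4$ for $\xi\ge2$. Using $2y=M^2/m^3$, direct expansion gives
\begin{equation}
\Phi(w)-\Phi(M)=\frac{(w-M)^2\left[(w+M)^2-M^2/m^3\right]}{2\sigma^2N}.
\label{factor}
\end{equation}

For $\xi\le4/3$, Eq.~(\ref{shape}) gives $\Phi(w)\ge\Phi_*+cw$ for all $w\ge0$.

For $\xi\ge4/3$ we have $m^3>1/2$. Equation~(\ref{factor}) then gives $\Phi''(M)\ge2M^2/(\sigma^2N)$ and
\begin{equation}
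\Phi(w)\ge\Phi(M)+\frac{M^2(w-M)^2}{8\sigma^2N}\qquad(w\ge M/2).
\end{equation}
On $[0,M/2]$ we again have $\Phi(w)\ge\Phi_*+cw$. Indeed, for $\xi\ge2$, Eq.~(\ref{factor}) gives $\Phi(w)-\Phi(M)\ge M/24$ there. For $4/3\le\xi\le2$, Eq.~(\ref{shape}) gives the bound when $r\le1/4$. On the compact set $4/3\le\xi\le2$, $1/4\le r\le m/2$, the function $(\Phi-\Phi_*)/M_c$ is continuous, positive and independent of $N$, so it is bounded below.

It follows that $\Phi(w)\ge\Phi_*+cL$ for all $w\ge L-2$, except possibly in the interval (\ref{window}) when $\xi\ge4/3$. This is the property used in Sec.~\ref{sec:contr}.

\end{document}
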